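# The Rayleigh length is the exact separation threshold for detecting sparse periodicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Eldar and Li found the detection boundary for many weak sinusoids of equal amplitude in $N$ noisy samples, assuming known noise variance and frequency separation $(\log^2N)/N$. We prove that the same boundary holds under separation $1/N$, for unequal amplitudes and unknown variance, and that the constant $1$ is optimal. With random phases, no separation is needed. We also show that their over-sampled test attains the boundary exactly when $N$ times the separation tends to infinity. The main tool is a localized Ingham inequality at the critical separation.

## 1. Setting and previous results

Frequencies lie on the circle $\mathbb R/N\mathbb Z$, with distance $d$. Distance $1$ is the Rayleigh length, that is, $1/N$ cycles per sample. Put $e(x)=N^{-1/2}(e^{2\pi ixt/N})_{t=0}^{N-1}$. We observe
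$$y=f+\sigma z,\qquad f=\sum_{j=1}^s a_je(x_j),$$
where the $z_t$ are independent standard complex normal variables, and we test $f=0$. Let $\kappa(f)=\min_{j\ne l}d(x_j,x_l)$.

Except in Sections 3 and 4, $s=\lfloor N^{1-\beta}\rfloor$ with $\beta\in(1/2,1)$ fixed. Define
$$\mathcal F_=(r,\kappa)=\{f:\ \kappa(f)\ge\kappa,\ |a_j|^2=r\sigma^2\log N\text{ for all }j\},$$
and define $\mathcal F_\ge(r,\kappa)$ likewise with $|a_j|^2\ge r\sigma^2\log N$.

The risk of a test on a class is its type I error plus its worst type II error. A test is *powerful* if its risk tends to $0$. A class is *undetectable* if every test has risk at least $1-o(1)$. The boundary of Ingster [I97] and Donoho and Jin [DJ] is
$$\rho(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}$$

To my knowledge, the best previous result for this problem is the following.

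**Theorem** (Cai, Eldar and Li [CEL, Theorems 2.1 and 2.2]). *Let $\sigma$ be known. If $r>\rho(\beta)$, the over-sampled periodogram higher criticism (OPHC) test is powerful on $\mathcal F_=(r,\log^2N)$. If $r<\rho(\beta)$, this class is undetectable, even when restricted to integer frequencies.*

Their frequencies lie on a grid of $p$ points, with $N=p^{1-\gamma}$ and $s=p^{1-\alpha}$. Their parameters translate as $\beta=(\alpha-\gamma)/(1-\gamma)$, $r=r_{\rm CEL}/(1-\gamma)$ and $\rho^*_\gamma(\alpha)=(1-\gamma)\rho(\beta)$. We allow all real frequencies. The OPHC test is recalled in Section 7.

Two other lines of work are relevant.

- Juditsky and Nemirovski [JN] need no separation. They measure the signal by $\|f\|_\infty$, and their bound carries a factor $s^3\log s$, so it does not give this boundary.
- Montgomery and Vaughan [MV] and Moitra [M] show that the vectors $e(x_j)$ are well conditioned for fixed $\kappa>1$. Moitra also shows exponential ill-conditioning for fixed $\kappa<1$. These results concern the total energy, which is too small here to stand out from the noise energy. At $\kappa=1$, even the uniform bound $\|f\|^2\ge c\sum|a_j|^2$ fails ([I36]; see [JS, §2.2]).

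## 2. New results

Write $\hat y(k)=\langle y,e(k)\rangle$ for $k\in\mathbb Z/N\mathbb Z$. Let $L=\lceil\sqrt{\log N}\rceil$, and call $B_k=\{k,\dots,k+L-1\}$ a *window*. Put
$$S_k=\sum_{l\in B_k}|\hat y(l)|^2,\qquad \hat\sigma=\frac{2}{\sqrt\pi N}\sum_k|\hat y(k)|,\qquad Q(u)=e^{-u}\sum_{i=0}^{L-1}\frac{u^i}{i!}.$$
The test $\Psi$ rejects when
$$\max_{u\in\mathbb Z,\ 1\le u\le2\log N}\ \frac{\#\{k:S_k>\hat\sigma^2u\}-NQ(u)}{\sqrt{NQ(u)}}>\log^2N .$$
This is higher criticism [DJ] applied to a moving sum of the ordinary periodogram. Higher criticism on blocks has been used in other models, for example in [KW]. The test needs no over-sampling and no knowledge of $\sigma$, $r$, $\beta$ or $\kappa$.

**Theorem 1 (the Rayleigh length suffices).** *For each $\beta$ there is $\varepsilon_\beta>0$ such that, for every $r>\rho(\beta)$, the test $\Psi$ is powerful on the class of all $f$ satisfying*
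$$\min_j|a_j|^2\ge r\sigma^2\log N,\qquad \kappa(f)\ge1-\varepsilon_\beta\frac{\min_j|a_j|^2}{\max_j|a_j|^2}.$$
*In particular, it is powerful on $\mathcal F_\ge(r,1)$ and on $\mathcal F_=(r,1-\varepsilon_\beta)$.*

By the lower bound of [CEL], $\rho(\beta)$ is the exact boundary for these classes.

**Theorem 2 (the constant 1 is optimal).**

(a) *If $\kappa_N\le1-2\sqrt{(\log s)/s}$, then $\mathcal F_\ge(r,\kappa_N)$ is undetectable for every $r>0$.*

(b) *For fixed $\kappa\in(0,1)$, the class $\mathcal F_=(r,\kappa)$ is undetectable whenever $r<\frac12\cos^2(\pi\kappa/2)$.*

Since $\rho(\beta)\to0$ as $\beta\downarrow1/2$, these theorems give a characterization for the original equal-amplitude model. For sequences $\kappa_N\le\log^2N$, the boundary of $\mathcal F_=(r,\kappa_N)$ is $\rho(\beta)$ for all $\beta$ **if and only if** $\liminf\kappa_N\ge1$.

**Theorem 3 (random phases need no separation).** *Let the frequencies be arbitrary, with repetitions allowed. Let the moduli be deterministic with $|a_j|^2\ge r\sigma^2\log N$. Let the phases be independent, uniform, and independent of the noise. If $r>\rho(\beta)$, then $\Psi$ is powerful, uniformly in the frequencies and moduli. If $r<\rho(\beta)$, this class is undetectable.*

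**Theorem 4 (the exact range of OPHC).** *Let $\sigma$ be known.*

(a) *If $\kappa_N\to\infty$ and $r>\rho(\beta)$, the OPHC test is powerful on $\mathcal F_=(r,\kappa_N)$.*

(b) *For every fixed $\kappa$ and $\beta$, there are $r>\rho(\beta)$ and signals in $\mathcal F_=(r,\kappa)$ against which its power tends to $0$.*

The results are asymptotic, and the constants are not optimized. I do not determine the exact equal-amplitude boundary for fixed $\kappa<1-\varepsilon_\beta$.

**Conventions.** By scaling, we take $\sigma=1$. The *energy* of $f$ on an arc $J$ is $E_f(J)=\sum_{k\in J}|\hat f(k)|^2$, summed over integers. We have
$$\langle e(x'),e(x)\rangle=e^{i\pi(N-1)(x'-x)/N}D(x-x'),\qquad D(u)=\frac{\sin\pi u}{N\sin(\pi u/N)}.$$
Since $|D(u)|\le\min\{1,1/(2d(u,0))\}$, for every real $\theta$,
$$\sum_k|\langle f,e(k+\theta)\rangle|\le C\|a\|_1\log N.\tag{1}$$

## 3. A localized Ingham inequality

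In this section $\varepsilon=(1-\kappa(f))_+\le1/8$, and $C$ denotes absolute constants. Put $b(u)=1/(4u^2-1)$. Then
$$\sum_{i\ge n}b(i)=\frac1{2(2n-1)},\qquad b((1-\varepsilon)u)\le(1+4\varepsilon)b(u)\quad(u\ge1).\tag{2}$$
The second inequality holds because the ratio is at most $3/(3-8\varepsilon)$.

The first lemma is Ingham's cosine-window argument [I36] in discrete time; compare [LF].

**Lemma 5.** *With $V_j=1-\sum_{l\ne j}b(d(x_j,x_l))$, we have $\|f\|^2\ge\frac2\pi\sum_jV_j|a_j|^2$.*

*Proof.* Let $w_t=\sin(\pi(t+\frac12)/N)\in[0,1]$, and expand $\sum_t w_t|f_t|^2\le\|f\|^2$ as a Hermitian form in $a$. Its diagonal entries equal $D(1/2)\ge2/\pi$. The entry for two frequencies at distance $u\in(1/2,N/2]$ has modulus
$$\frac{|D(u-\frac12)+D(u+\frac12)|}2=\frac{|\cos\pi u|}{2N}\left(\csc\frac{\pi(u-\frac12)}N-\csc\frac{\pi(u+\frac12)}N\right).$$
This is at most $\frac2\pi b(u)$, because $\csc x-1/x$ increases on $(0,\pi)$. Now use $2|a_ja_l|\le|a_j|^2+|a_l|^2$. ∎

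We estimate $V_j$ as follows. Each other frequency is reached from $x_j$ by a shortest arc, going backward or forward. Suppose the backward distances are at least $(1-\varepsilon)n_1,(1-\varepsilon)n_2,\dots$, for distinct positive integers $n_i$ outside a set $O_-$. Suppose the same holds forward with a set $O_+$. Then (2) gives
$$V_j\ge\sum_{i\in O_-}b(i)+\sum_{i\in O_+}b(i)-4\varepsilon.\tag{3}$$

The next lemma shows that a cluster has at least the energy of a single unit sinusoid.

**Lemma 6.** *Suppose $N\ge10$, the frequencies lie in an arc of length at most $N/2$, all $|a_j|\ge1$, and $\varepsilon\|a\|_2^2\le1/40$. Then $\|f\|\ge1$.*

*Proof.* Order the frequencies along the arc. Apply (3) with $O_-=\{i\ge j\}$ and $O_+=\{i\ge s+1-j\}$. For $s\ge4$, Lemma 5 gives
$$\|f\|^2\ge\frac2\pi\Big(\sum_{j=1}^s\frac1{2j-1}-\frac1{10}\Big)\ge\frac2\pi\Big(\frac{176}{105}-\frac1{10}\Big)>1.$$
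For $s\le3$, note that $\varepsilon\le1/40$ and $N\sin(39\pi/(40N))\ge10\sin(39\pi/400)>3$. So the off-diagonal Gram entries have modulus at most $1/3$, and $\|f\|^2\ge s(1-(s-1)/3)\ge1$. ∎

The main difficulty is that distant sinusoids may be arbitrarily large, and their tails may cancel nearby ones. We handle this with a multiplier that localizes $\hat f$ and turns $f$ into another separated sum of sinusoids, with no error term.

**Lemma 7.** *Let $k_0$ and $P\ge1$ be integers with $d(x_j,k_0)\ge3P$ for all $j$. Label the frequencies in circular order starting from $k_0$, and put $j^*=\min(j,s+1-j)$. Then*
$$\sum_j\frac{P}{j^*(j^*+P)}\,\frac{P^2|a_j|^2}{d(x_j,k_0)^2}\le C\sum_k\frac{P^2|\hat f(k)|^2}{(P+d(k,k_0))^2}+C\varepsilon P\max_j|a_j|^2.$$

*Proof.* Translate so that $k_0=0$, and note that $N\ge6P$. Let $\Pi$ be the set of the $2P$ half-integers in $(-P,P)$, which we call poles. Let $\omega(x)=(1-d(x,0)/P)_+$, so that $\sum_{p\in\Pi}\omega(p)=P$. Define
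$$\psi(u)=\frac{2\pi i}{N(e^{2\pi iu/N}-1)}=\frac\pi N\Big(\cot\frac{\pi u}N-i\Big),\qquad m(x)=\sum_{p\in\Pi}\omega(p)\psi(x-p).$$

*Size of $m$.* For $x\in[3P,N-3P]$, each $\psi(x-p)$ has modulus comparable to $1/d(x,0)$. Its argument $-\pi(x-p)/N$ is within $\pi/6$ of $-\pi x/N$. Hence
$$|m(x)|\asymp P/d(x,0)\qquad\text{when }d(x,0)\ge3P.\tag{4}$$
For an integer $k$, we have $|\operatorname{Im}m(k)|=\pi P/N<1$ and
$$\operatorname{Re}m(k)=\sum_{u\in\frac12+\mathbb Z,\ 0<u<N/2}\frac\pi N\cot\frac{\pi u}N\,\big(\omega(k-u)-\omega(k+u)\big).$$
At most $2P$ terms are nonzero, and each has modulus at most $u^{-1}\cdot2u/P$. So $|m(k)|\le5$. Together with (4), this gives
$$|m(k)|\le \frac{CP}{P+d(k,0)}\qquad\text{for all integers }k.\tag{5}$$

*An exact identity.* Put $\zeta_x=e^{2\pi ix/N}$. For noninteger $x$ and integer $k$,
$$\langle e(x),e(k)\rangle=\frac{1-e^{2\pi ix}}N\,\frac{\zeta_k}{\zeta_k-\zeta_x}.$$
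Since $e^{2\pi ip}=-1$ for $p\in\Pi$, partial fractions give
$$\big(\psi(k-p)-\psi(x-p)\big)\langle e(x),e(k)\rangle=-\frac{1-e^{2\pi ix}}2\,\psi(x-p)\,\langle e(p),e(k)\rangle\qquad(x\ne p).$$
For integer $x$, both sides vanish. Therefore the vector $F$ defined by $\hat F(k)=m(k)\hat f(k)$ satisfies
$$F=\sum_jm(x_j)a_je(x_j)+\sum_{p\in\Pi}c_pe(p)$$
for some coefficients $c_p$. We apply Lemma 5 to $F$.

*The poles have nonnegative weights.* Going from a pole in either direction, we meet $n\le2P-1$ poles at distances $1,\dots,n$. We then meet frequencies at distances at least $(1-\varepsilon)(n+2P+i)$, $i\ge0$. By (2), this direction contributes at most
$$\frac12-\frac1{2(2n+1)}+\frac32\cdot\frac1{2(2n+4P-1)}$$
to the sum defining the weight. This is at most $1/2$, since $2n+5\le8P$. So the terms containing $c_p$ can be dropped.

*The weights of the $x_j$.* The gaps on both sides of $\Pi$ exceed $P+1$. So (3) applies with the set $\{j^*,\dots,j^*+P-1\}$ in one direction, and
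$$V_j\ge\frac P{(2j^*-1)(2j^*+2P-1)}-4\varepsilon.$$
Lemma 5 now gives
$$\sum_j\frac{P\,|m(x_j)a_j|^2}{4j^*(j^*+P)}\le\frac\pi2\sum_k|m(k)\hat f(k)|^2+4\varepsilon\sum_j|m(x_j)a_j|^2.$$
Conclude with (4), (5), and the bound $\sum_j|m(x_j)|^2\le CP$, which follows from (4) and separation. ∎

## 4. Where the energy must appear

**Proposition 8.** *For every $M\ge1$ there are $K_0,\varepsilon_0>0$, and for every $\eta\in(0,\frac12]$ there is $L_0=L_0(M,\eta)$, with the following property. Suppose*
$$N\ge L_0s,\qquad\min_j|a_j|\ge1,\qquad(1-\kappa(f))_+\max_j|a_j|^2\le\varepsilon_0 .$$
*Then at least one of the following holds.*

(i) *Some arc of length $L_0$ has energy greater than $M$.*

(ii) *All $|a_j|\le K_0$, and there are at least $s/K_0$ disjoint arcs of length at most $L_0$, each with energy at least $1-\eta$.*

*Proof.* Assume that (i) fails. A *gap* is an arc between consecutive frequencies.

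We use Lemma 7 only for $P\le H$, where $H=H(M)$ is fixed in Step 3. There we also ensure $L_0\ge H$ and $\varepsilon_0\le\min\{1/H,1/(40K_0)\}$. Splitting the circle into arcs of length at most $P$ turns Lemma 7 into
$$\sum_j\frac{P}{j^*(j^*+P)}\,\frac{P^2|a_j|^2}{d(x_j,k_0)^2}\le CM,\tag{6}$$
with $C$ absolute. The constants chosen in Steps 1 and 2 do not depend on $H$.

**Step 1: a large gap is followed by a small cluster.** There is an integer $K=K(M)$ with the following property. Suppose a frequency is preceded by a gap of length at least $\lambda$, where $7(K+1)\le\lambda\le H$. Start at this frequency and stop at the first gap of length at least $\lambda/K$. The resulting cluster has at most $K$ frequencies, amplitudes at most $K$, and length at most $\lambda$.

To prove this, call the frequency $x_1$, and take $P=\lfloor\lambda/7\rfloor$ and $k_0=\lfloor x_1\rfloor-3P$. All frequencies are at distance at least $3P$ from $k_0$. Let $n$ be the number of frequencies in $[x_1,x_1+\lambda]$. These are within $18P$ of $k_0$, so (6) gives
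$$\sum_{j\le\min(n,P)}\frac{|a_j|^2}j\le C_1M$$
with $C_1$ absolute. Take $K=\lceil e^{C_1M}\rceil$. Since $|a_j|\ge1$, we get $\min(n,P)\le K<P$. Thus $n\le K$, and $|a_j|^2\le C_1MK\le K^2$ for $j\le n$. The $n$ gaps following these frequencies have total length greater than $\lambda$, so one has length at least $\lambda/K$.

Set $R=\lfloor2M\rfloor+1$ and $K_0=RK$.

**Step 2: an isolated cluster keeps its energy.** There is $G(\eta)\ge7(K+1)$, depending only on $M$ and $\eta$, with the following property. Suppose at most $K_0$ consecutive frequencies, with amplitudes at most $K$, span an arc $I$ of length at most $N/2$. Suppose the gaps on both sides have length at least $G=G(\eta)$. Then the $G/3$-neighbourhood $J$ of $I$ has $E_f(J)\ge1-\eta$.

Let $f_I$ be the part of $f$ coming from $I$. Lemma 6 gives $\|f_I\|\ge1$. Choose $w\in C_c^\infty(0,1)$ with $0\le w\le1$ and $w=1$ on $[\delta,1-\delta]$, and put $g_t=w(t/N)(f_I)_t$. Then
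$$\|f_I-g\|^2\le(KK_0)^2(2\delta+1/N).$$
Since $N\ge G$, fixing $\delta=\delta(M,\eta)$ small and taking $G$ large gives $\|g\|\ge1-\eta/4$.

In the rest of this step, $C'$ depends only on $M$ and $\eta$. Poisson summation and the smoothness of $w$ give
$$|\langle e(x),g\rangle|\le C'(1+d(x,I))^{-4}.\tag{7}$$

Next apply (6) with $P=1$, taking for $k_0$ an integer at distance between $3$ and $4$ beyond either end of $I$. Separation gives $l^*\le2d(x_l,k_0)$, so $|a_l|\le C'd(x_l,k_0)^2$. Using the nearer end of $I$,
$$|a_l|\le C'd(x_l,I)^2\qquad(x_l\notin I).$$
With (7), this yields
$$|\langle f-f_I,g\rangle|\le C'\sum_{x_l\notin I}d(x_l,I)^{-2}\le C'/G.$$
Also $|\hat f(k)|\le\sqrt M$, so (7) gives $\sum_{k\notin J}|\hat f(k)\hat g(k)|\le C'/G$. By Parseval's identity and $w\ge w^2$,
$$E_f(J)^{1/2}\|g\|\ge\langle f_I,g\rangle-C'/G\ge\|g\|^2-C'/G.$$
For large $G$ this gives $E_f(J)^{1/2}\ge1-\eta/2$, as required.

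**Step 3: all frequencies lie in small clusters.** Fix
$$G_0=G(\tfrac12),\quad H=G_0K^R,\quad\varepsilon_0=\frac1{40RH},\quad G_1=\max\{H,G(\eta)\},\quad L_0=4RG_1.$$
Call a cluster of consecutive frequencies *basic* if:

- it has at most $K$ frequencies, with amplitudes at most $K$;
- it has length at most $H$ and no internal gap of length $\ge H$;
- the gaps on both sides have length at least $G_0$.

We first observe:

$(*)$ *There cannot be $R$ consecutive basic clusters separated by gaps shorter than $G_1$.*

Indeed, their $G_0/3$-neighbourhoods would be disjoint and would lie in an arc of length at most $2RG_1$. By Step 2, that arc would have energy at least $R/2>M$, although (i) fails.

Since $N\ge L_0s$, some gap has length at least $G_1\ge H$. Starting after any gap of length at least $H$, apply Step 1 successively with $\lambda=H,H/K,\dots,H/K^{R-1}$, and stop on reaching a gap of length at least $H$. Each application produces a basic cluster. By $(*)$, we stop before producing $R$ of them. Doing this after every gap of length at least $H$ partitions all the frequencies into basic clusters.

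**Step 4: conclusion.** Cut the circle at all gaps of length at least $G_1$. By $(*)$, each resulting group consists of fewer than $R$ basic clusters. It therefore has at most $K_0$ frequencies, amplitudes at most $K$, and length at most $2RG_1\le N/2$. There are at least $s/K_0$ groups. By Step 2, their $G(\eta)/3$-neighbourhoods are the arcs required in (ii). ∎

## 5. Proofs of Theorems 1 and 3

We use the usual higher-criticism exponent [DJ],
$$\chi_r(v)=1-\beta-(\sqrt v-\sqrt r)_+^2-\frac{1-v}2,\qquad0\le v\le1.$$
Its maximum is attained at $v=\min(4r,1)$. It equals $r+\frac12-\beta$ for $r\le\frac14$, and $1-\beta-(1-\sqrt r)_+^2$ otherwise. So the maximum is positive for $r>\rho(\beta)$ and negative for $r<\rho(\beta)$.

**Lemma 9.** *The type I error of $\Psi$ tends to $0$. Fix $r'>\rho(\beta)$, and put $\mu=\max_kE_f(B_k)^{1/2}$. The power of $\Psi$ tends to $1$ uniformly over all $f\in\mathbb C^N$ satisfying either of the following.*

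(A) *$\mu\ge3\sqrt{\log N}$ and $\|\hat f\|_1\le N\mu/\log N$.*

(B) *At least $s/\log^8N$ windows have energy at least $r'\log N$, and $\|\hat f\|_1\le\sqrt N$.*

*Proof.* The $\hat z(k)$ are independent standard complex normals, with $\mathbb E|\hat z(k)|=\sqrt\pi/2$. Hence, uniformly in $f$,
$$|\hat\sigma-1|\le O_{\mathbb P}(N^{-1/2})+2\|\hat f\|_1/N.\tag{8}$$
Let $W(u)=\#\{k:S_k>u\}$. Each window meets fewer than $2L$ windows, so
$$\operatorname{Var}W(u)\le2L\,\mathbb EW(u).\tag{9}$$
Under the null, $\mathbb P(S_k>u)=Q(u)$. Since $L\log\log N=o(\log N)$, we have $Q(u)=e^{-u}N^{o(1)}$ uniformly for $0\le u\le3\log N$.

Put $\tau=\sqrt{(\log N)/N}$ and $u_\pm=u(1\pm\tau)$. As $0\le-Q'\le Q$, for $u\le2\log N$ and large $N$ we have
$$|NQ(u_\pm)-NQ(u)|\le2u\tau NQ(u)\le4(\log N)^{3/2}\sqrt{NQ(u)}.\tag{10}$$
Under the null or under (B), (8) gives $|\hat\sigma^2-1|\le\tau$ with probability tending to $1$. On this event, the count in $\Psi$ lies between $W(u_+)$ and $W(u_-)$.

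*The null.* By (9), (10) and Chebyshev's inequality,
$$\mathbb P\Big(W(u_-)>NQ(u)+\log^2N\sqrt{NQ(u)}\Big)\le CL/\log^4N.$$
A union bound over $u$ shows that the type I error tends to $0$.

*Case (A).* Projecting onto the mean vector in a window shows that
$$\sqrt{S_k}\ge E_f(B_k)^{1/2}+\xi_k,\qquad \xi_k\sim\mathcal N(0,\tfrac12).\tag{11}$$
At a maximizing window, $\sqrt{S_k}\ge(1-o_{\mathbb P}(1))\mu$. By (8), $\hat\sigma\sqrt{2\log N}\le(\sqrt2/3+o_{\mathbb P}(1))\mu$. So the count at $u=\lfloor2\log N\rfloor$ is positive with probability tending to $1$. Since $NQ(u)=N^{-1+o(1)}$ there, the test rejects.

*Case (B).* Choose $v\in(0,1)$ with $\chi_{r'}(v)>0$, and let $u=\lfloor v\log N\rfloor$. Every window has $\mathbb P(S_k>u_+)\ge Q(u_+)$, by stochastic monotonicity of the noncentral chi-square law. For the windows in (B), (11) bounds this probability below by $N^{-(\sqrt v-\sqrt{r'})_+^2-o(1)}$, which exceeds $Q(u_+)$ by a power of $N$. Hence
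$$\Delta:=\mathbb EW(u_+)-NQ(u_+)\ge N^{\chi_{r'}(v)-o(1)}\sqrt{NQ(u)}.$$
Since $NQ(u)\to\infty$, (9) gives $\operatorname{Var}W(u_+)=o(\Delta^2)$. Chebyshev's inequality and (10) finish the proof. ∎

**Proof of Theorem 1.** Take $M=9/\rho(\beta)$ and $\varepsilon_\beta=\varepsilon_0(M)$. Choose $\eta\in(0,\frac12]$ with $r'=(1-\eta)r>\rho(\beta)$. Let $A=\min_j|a_j|$.

For large $N$, Proposition 8 applies to $f/A$, and the integers in any arc of length at most $L_0$ lie in the window starting at the first of them. Both alternatives of the proposition give $\mu^2\ge A^2/2$.

Suppose first that $\mu<3\sqrt{\log N}$. Then (i) is impossible, because $MA^2\ge9\log N$. So (ii) holds, and at least $s/K_0$ windows have energy at least $r'\log N$. Also $|a_j|\le K_0A\le K_0\sqrt{18\log N}$. By (1), $\|\hat f\|_1=O(s\log^{3/2}N)=o(\sqrt N)$. Thus (B) holds.

Suppose instead that $\mu\ge3\sqrt{\log N}$. Taking $O_\pm=\{i\ge s\}$ in (3) gives $V_j\ge1/(2s)-4\varepsilon$. Since $\varepsilon\|a\|_2^2\le sA^2$, Lemma 5 gives
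$$\|a\|_1^2\le s\|a\|_2^2\le Cs^2\big(\|f\|^2+sA^2\big).$$
By (1), $\|f\|^2\le\mu\|\hat f\|_1\le C\mu\|a\|_1\log N$. Also $sA^2\le\sqrt2\,\mu\|a\|_1$. Hence $\|a\|_1\le Cs^2\mu\log N$, and
$$\|\hat f\|_1\le Cs^2\mu\log^2N=o(N\mu/\log N),$$
because $\beta>1/2$. Thus (A) holds. ∎

**Proof of Theorem 3.** For the lower bound, multiply the ordinates $\hat y(k)$ by independent uniform phases. This preserves the null and turns any signal with integer frequencies into a random-phase signal. So the lower bound of [CEL] applies.

For the upper bound we need an anti-concentration estimate. Let the $\xi_j$ be independent and uniform on the unit circle. For all $c\in\mathbb C$ and $\delta>0$,
$$\mathbb P(|\xi_1+c|\le\delta)\le\delta.\tag{12}$$
Consequently, if $\sum_j|c_j|^2=1$ and $\delta\le1$,
$$\mathbb P\Big(\Big|\sum_jc_j\xi_j\Big|\le\delta\Big)\le C\sqrt\delta.\tag{13}$$
Indeed, if some $|c_j|\ge\sqrt\delta$, condition on the other phases and use (12). Otherwise apply the Berry–Esseen theorem to the real part.

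Assign each frequency to a nearest integer. Let $\nu$ be the largest sum of $|a_j|^2$ assigned to one integer. By (1), $\|\hat f\|_1\le Cs\sqrt\nu\log N$.

*Suppose $\nu\ge\log^3N$.* At a maximizing integer $k$, we have $\sum_j|a_jD(x_j-k)|^2\ge4\nu/\pi^2$. Apply (13) with $\delta=5/\log N$. With probability tending to $1$, $\mu\ge|\hat f(k)|\ge3\sqrt\nu/\log N$. This implies (A).

*Suppose $\nu<\log^3N$.* Then $\|\hat f\|_1=o(\sqrt N)$, and each integer receives $O(\log^2N)$ frequencies. Put $H=\log^5N$. Greedily choose a set $\mathcal J$ of at least $cs/\log^7N$ indices whose frequencies are more than $2H$ apart.

For $j\in\mathcal J$, let $B(j)$ be a window centred within distance $1$ of $x_j$. Then $E_{e(x_j)}(B(j))\ge1-C/L$. Write $f=f_j+g_j$, where $f_j$ contains the frequencies within distance $H$ of $x_j$.

Changing the sign of $a_j$ preserves its law, and $\max(\|v+v'\|,\|{-v}+v'\|)\ge\|v\|$ for any vectors $v,v'$. So each event
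$$E_{f_j}(B(j))\ge(1-C/L)\,r\log N$$
has probability at least $1/2$. These events involve disjoint sets of phases, so they are independent. With probability tending to $1$, at least a third of them occur.

Also $\mathbb E\,E_{g_j}(B(j))\le CL\nu/H=o(1)$. By Markov's inequality, with probability tending to $1$, at most a sixth of the indices in $\mathcal J$ have $E_{g_j}(B(j))>1$. So at least $|\mathcal J|/6$ windows have energy at least $(r-o(1))\log N$, which gives (B).

In both cases, apply Lemma 9 conditionally on the phases. ∎

## 6. Proof of Theorem 2

Let $A=\sqrt{r\log N}$ and $0<\kappa<1$. Given a polynomial $p(z)=\sum_{j=0}^{s-1}c_jz^j$, take $x_j=\kappa j$ and $a_j=Ac_je^{i\pi(1-\kappa)j}$. Then $\kappa(f)=\kappa$ and
$$f_t=AN^{-1/2}p(e^{i\theta_t}),\qquad\theta_t=\pi(1-\kappa)+\frac{2\pi\kappa t}N\in[\pi-\pi\kappa,\pi+\pi\kappa].$$

**(a)** It suffices to take $\kappa=1-2\sqrt{(\log s)/s}$. Let $n=\lfloor s/2\rfloor$ and $\lambda=\sin(\pi\kappa/2)$. With $T_n$ the Chebyshev polynomial, consider the classical Dolph–Chebyshev polynomial
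$$U(z)=2\lambda^nz^{n/2}\,T_n\Big(\frac{z^{1/2}+z^{-1/2}}{2\lambda}\Big).$$
It has degree $n$, and its leading and constant coefficients are $1$. Since $|\cos(\theta_t/2)|\le\lambda$, we have $|U(e^{i\theta_t})|\le2\lambda^n$.

Put $p(z)=2s\,U(z)\sum_{i=0}^{s-1-n}\xi_iz^i$, with independent uniform phases $\xi_i$. Each coefficient $c_j$ has the form $2s(\xi_i+c)$ with $c$ independent of $\xi_i$: take $i=j$ if $j<n$, and $i=j-n$ otherwise. By (12), $\mathbb P(|c_j|\le1)\le1/(2s)$. So for some choice of phases, all $|c_j|>1$.

For that choice, $f\in\mathcal F_\ge(r,\kappa)$. Using $\lambda\le\exp(-\pi^2(1-\kappa)^2/8)$,
$$\|f\|\le4As^2\lambda^n\le4A\,s^{2-(\pi^2/4)(1-1/s)}\to0.$$
So the total variation distance between this alternative and the null tends to $0$.

**(b)** Take all $c_j=1$. Summing the geometric series gives $|f_t|\le B/\sqrt N$, where $B=A/\cos(\pi\kappa/2)$.

Translate all frequencies by a uniformly random integer modulo $N$. The likelihood ratio of this mixture has null second moment $N^{-1}\sum_k\exp(2\operatorname{Re}\gamma_k)$, where $\gamma_k=\sum_t|f_t|^2e^{2\pi ikt/N}$. We have
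$$|\gamma_k|\le B^2,\qquad\frac1N\sum_k\gamma_k=|f_0|^2\le\frac{B^2}N,\qquad\frac1N\sum_k|\gamma_k|^2=\sum_t|f_t|^4\le\frac{B^4}N.$$
Since $e^x\le1+x+x^2e^{|x|}$, the second moment is at most $1+(2B^2+4B^4e^{2B^2})/N$. This tends to $1$ when $2r<\cos^2(\pi\kappa/2)$, so the total variation distance again tends to $0$. ∎

## 7. Proof of Theorem 4

Let $\ell=\lfloor\log N+1\rfloor$. Let $Z(t)$ count the points $x$ of the grid $\ell^{-1}\mathbb Z/N\mathbb Z$ with $|\langle y,e(x)\rangle|\ge t$. The OPHC test of [CEL] rejects when
$$\sup_{1\le t\le\sqrt{\log(N/3)}}\frac{Z(t)-\ell Ne^{-t^2}}{\sqrt{\ell Ne^{-t^2}(1-e^{-t^2})}}>\log^2N.$$
As noted in [CEL], the grid is a union of $\ell$ cosets of $\mathbb Z$, and the ordinates within each coset are independent. In particular, $\operatorname{Var}Z(t)\le\ell\,\mathbb EZ(t)$. Put $A=\sqrt{r\log N}$ and $g(x)=\langle f,e(x)\rangle$.

**(a)** Montgomery and Vaughan [MV] proved that, for points $\theta_j$ that are $\delta$-separated modulo $1$,
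$$\Big|\sum_{j\ne l}u_j\bar u_l\csc\pi(\theta_j-\theta_l)\Big|\le\delta^{-1}\sum_j|u_j|^2.$$
Write the numerator of $D$ as a difference of two exponentials. This inequality then shows that the Gram matrix of the $e(x_j)$ is within $1/\kappa_N$ of the identity in operator norm. Hence, for large $N$,
$$\sum_j|g(x_j)-a_j|^2\le sA^2/\kappa_N^2,\qquad \|f\|^2\le2sA^2.$$
Let $x_j'$ be a grid point nearest to $x_j$. The segments from $x_j$ to $x_j'$ are disjoint, so by Cauchy–Schwarz and Parseval,
$$\sum_j|g(x_j')-g(x_j)|^2\le\frac1\ell\int_0^N|g'|^2\le\frac{4\pi^2}\ell\|f\|^2=o(sA^2).$$
Therefore, for any fixed $r'\in(\rho(\beta),r)$ and large $N$, at least $s/2$ grid points have $|g|^2\ge r'\log N$.

Choose $v\in(0,1)$ with $\chi_{r'}(v)>0$, and let $t=\sqrt{v\log N}$. As in case (B) of Lemma 9,
$$\Delta:=\mathbb EZ(t)-\ell Ne^{-t^2}\ge N^{\chi_{r'}(v)-o(1)}\sqrt{\ell Ne^{-t^2}},$$
and $\operatorname{Var}Z(t)=o(\Delta^2)$. So the power tends to $1$ uniformly. The type I error tends to $0$ by [CEL, Theorem 2.1].

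**(b)** Fix a half-integer $h\ge\max(\kappa,20)$. With suitable phases, two unit sinusoids at $0$ and $h$ have a transform of modulus $|g_0|$, where
$$g_0(x)=D(x)-\sin(\pi h)D(h-x)=D(x)-\frac{\cos\pi x}{N\sin(\pi(h-x)/N)}.$$
For large $N$ we have $\sup|g_0|\le1-1/(7h)$, for the following reasons.

- If $|x|\le1/3$, then $D(x)\in[0.82,1]$, and the subtracted term lies in $[1/(7h),0.03]$.
- The case $|x-h|\le1/3$ is symmetric.
- Elsewhere, the nearer sinusoid contributes at most $0.83$, and the farther at most $1/h$.

Choose $r>\rho(\beta)$ such that $r'=r(1-1/(8h))^2<\rho(\beta)$. Place such pairs, with amplitude $A$, at $\lceil s/2\rceil$ equally spaced positions. If $s$ is odd, replace one pair by a single sinusoid. For large $N$, the signal lies in $\mathcal F_=(r,\kappa)$.

At any point, the groups other than the nearest contribute $O(As\log N/N)=o(A)$. So $|g|^2\le r'\log N$ everywhere, except possibly within distance $1$ of the single sinusoid. The exception affects at most three points of each coset.

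For a standard complex normal $\xi$, the triangle inequality and the mean value theorem give
$$\mathbb P(|\theta+\xi|\ge t)-e^{-t^2}\le e^{-(t-|\theta|)_+^2}-e^{-t^2}\le2t|\theta|e^{-(t-|\theta|)_+^2}.$$
Write $n=Ne^{-t^2}\in[3,N]$. By (1) and $\max\chi_{r'}<0$, the expected count in any coset is at most
$$n+Cs\log^2N\;e^{-(t-\sqrt{r'\log N})_+^2}+3\le n+4\sqrt n$$
for large $N$, uniformly in $n$.

By Bernstein's inequality, the count in a coset is at most $n+C\sqrt n\log N$ with probability at least $1-N^{-2}$. Take a union bound over the cosets and the integers $n\in[3,N]$. Rounding up extends the bound to real $n$, with a larger $C$.

Summing over cosets, the OPHC statistic is at most $C\sqrt\ell\log N=o(\log^2N)$ with probability tending to $1$. So the power tends to $0$. ∎
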